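\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title[Sharp Global Convergence of Sinkhorn--Knopp]
{Sharp Global Convergence and Worst-Case Complexity\\ of the Sinkhorn--Knopp Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the asymptotic rate of the Sinkhorn--Knopp (SK) algorithm is also its global rate. Consider a nonnegative matrix with a finite scaling to prescribed marginals. Let $D$ be its logarithmic scaling radius and $\sigma$ the second singular value of the normalized limit. After $k$ normalizations, the relative $\ell_1$ distance to the limit is at most
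\[
 \tfrac12\,(e^{2D}-1)\,\sigma^k
\]
for every $k\ge0$, whatever the dimensions and the marginals. Both $\sigma^k$ and $e^{2D}$ are optimal. The proof rests on an $L^2$ analogue of Birkhoff's contraction theorem.

We then determine the worst-case number of iterations for $n\times n$ doubly stochastic scaling, up to absolute constants and jointly in $n$, $D$, the gap $g=1-\sigma^2$ and the total marginal error $\varepsilon$. For $n\ge3$, $g\le3/4$ and $\varepsilon\le n/3$, it is
\[
 \Theta\!\left(1+\min\{D\tau,\ n(D+\tau)\}
 +\frac1g\log\Bigl(1+\frac{ng\min\{D,1\}}{\varepsilon}\Bigr)\right),
 \qquad \tau=\min\Bigl\{\frac1g,\frac n\varepsilon\Bigr\}.
\]
A second formula covers $g>3/4$. This improves the recent bound $O((D+\log n+\log(1/\varepsilon))/g)$ of He and settles the joint optimality left open there.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

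Matrix scaling is the task of multiplying the rows and columns of a nonnegative matrix by positive numbers so that its marginals take prescribed values. It is used to fit contingency tables \cite{DS40} and to solve entropically regularized optimal transport \cite{Cut13,AWR17}; the survey \cite{Ide16} describes many other uses. The standard method is the Sinkhorn--Knopp (SK) algorithm \cite{SK67}, which corrects the two marginals in turn.

Let $m,n\ge2$, and fix targets $p\in\R_{>0}^m$ and $q\in\R_{>0}^n$ of equal total mass $Z$. Write $r(M)$ and $c(M)$ for the vectors of row and column sums of $M$, and let
\[
 \Delta(M)=\|r(M)-p\|_1+\|c(M)-q\|_1
\]
be the total marginal error. An \emph{input} is a matrix $A\in\R_{\ge0}^{m\times n}$ with $r(A)=p$ that has a finite scaling: $B=XAY$ has marginals $p,q$ for some positive diagonal $X,Y$. Starting from $A^{(0)}=A$, SK normalizes the columns, then the rows, and so on. Each normalization is one iteration, and
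\[
 T_A(\varepsilon)=\min\{k\ge0:\Delta(A^{(k)})\le\varepsilon\}.
\]
In the doubly stochastic case, $m=n=Z$ and $p=q=\one$. As in \cite{He26}, we describe an input by its logarithmic scaling radius and by the second singular value of its limit:
\begin{align*}
 D(A;B)&=\min\bigl\{\|(u,v)\|_\infty:\ B=\diag(e^u)A\diag(e^{-v})\bigr\},\\
 \sigma(B)&=s_2\bigl(\diag(p)^{-1/2}B\diag(q)^{-1/2}\bigr).
\end{align*}
In the following discussion, $D=D(A;B)$, $\sigma=\sigma(B)$ and $g=1-\sigma^2$.

The eventual behavior of SK is well understood. Building on Soules \cite{Sou91}, Knight \cite{Kni08} showed that the asymptotic factor for doubly stochastic scaling is $\sigma^2$ per column--row cycle. Qu, Galichon, Gao and Ugander \cite{QGGU25} extended this to general marginals. Gao, Qu, Ye and Udell \cite{GQYU26} made the local rate nonasymptotic, after an initial phase. In the present notation, their bound on that phase is $O(nD^2/g^4)$; see the comparison in \cite{He26}.

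Global estimates have come with weaker rates. For positive matrices, Franklin and Lorenz \cite{FL89} obtained a rate in terms of cross-ratios from Birkhoff's contraction theorem \cite{Bir57}. The global linear rate in \cite{QGGU25} depends on condition measures of the scaling. Entropy arguments need no gap, and give $T_A(\varepsilon)=O(DZ/\varepsilon)$ \cite{DGK18,GN25}. Wang \cite{Wan26} proved an $O(1/k)$ error bound even when only an asymptotic scaling exists. Logarithmic iteration bounds under density assumptions appear in \cite{He25,He26a}.

The work closest to ours is that of He \cite{He26}. For doubly stochastic scaling and $\varepsilon\le1$, He proved that
\begin{equation}\label{eq:he}
 T_A(\varepsilon)\le2\left\lceil\frac2g\Bigl(8D+\log\frac{16n^3}{\varepsilon^2}\Bigr)\right\rceil .
\end{equation}
The proof uses a potential that contracts by $(1+\sigma^4)/2$ per cycle. This potential is quadratic near the limit, so Knight's rate would correspond to the factor $\sigma^4$. He also constructed inputs with $g=1/2$ and $D=\Theta(n)$ that need $\Omega(n)$ iterations, and noted that they do not decide joint optimality in the four parameters.

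Two questions remain.
\begin{enumerate}
\item Does Knight's rate hold from the first iteration and for all marginals? If so, what is the exact cost of the initial radius?
\item What is the worst-case number of iterations as a function of $n$, $D$, $g$ and $\varepsilon$ together?
\end{enumerate}

\subsection{Main Results}
We answer both questions. Below, $\|M\|_1=\sum_{i,j}|M_{ij}|$ and $x_+=\max\{x,0\}$.

\head{Global convergence at the asymptotic rate.}
The first theorem has no initial phase, and it does not depend on the smallest marginal or the smallest entry.

\begin{theorem}\label{thm:global}
Let $A$ be an input with $D(A;B)\le D$ and $\sigma(B)\le\sigma$, where $0<\sigma<1$. Put $g=1-\sigma^2$ and $R=e^{2D}-1$. For every $k\ge0$,
\begin{align}
 \|A^{(k)}-B\|_1&\le\frac Z2\,R\,\sigma^k,\label{eq:dist}\\
 \Delta(A^{(k)})&\le2Z\max\Bigl\{g,\frac1{k+1}\Bigr\}R\,\sigma^k.\label{eq:marg}
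\end{align}
\end{theorem}

Neither the rate nor the prefactor can be improved by more than a constant.

\begin{corollary}\label{cor:sharp}
Let $D>0$ and $0<\sigma<1$, define $g,R$ as above, and let $0<\delta\le\frac g4\min\{1,R\}$. Let $T^\circ$ be the largest value of $T_A(\delta Z)$ over all dimensions, marginals and inputs with $D(A;B)\le D$ and $\sigma(B)\le\sigma$. Then
\[
 \frac{\log(gR/\delta)-\log4}{\log(1/\sigma)}-1\ \le\ T^\circ\ \le\
 \frac{\log(gR/\delta)+\log2}{\log(1/\sigma)}+1 .
\]
For rational $\sigma$, the lower bound holds already for doubly stochastic scaling.
\end{corollary}

\head{An exact contraction inequality.}
Theorem~\ref{thm:global} comes from an inequality for Markov operators. For a probability vector $\nu$ and a positive vector $w$, define
\begin{equation}\label{eq:Psi}
 \Psi_\nu(w)=\sum_{j,l}\nu_j\nu_l\Bigl(\frac{w_j}{w_l}-1\Bigr)_+^2 .
\end{equation}

\begin{theorem}\label{thm:contraction}
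Let $B\ge0$ have positive marginals $p,q$. Put $\mu=p/Z$, $\nu=q/Z$ and $S=\diag(p)^{-1}B$. For every $w>0$,
\[
 \Psi_\mu(Sw)\le\sigma(B)^2\,\Psi_\nu(w).
\]
For every $B$, the constant $\sigma(B)^2$ is the smallest possible.
\end{theorem}

The largest value of $(w_j/w_l-1)_+$ is $e^d-1$, where $d$ is the Hilbert projective distance from $w$ to $\one$. Theorem~\ref{thm:contraction} is thus a mean-square counterpart of Birkhoff's theorem. It remains informative when $B$ has zero entries.

\head{The worst case in all four parameters.}
Let $T^*=T^*(n,D,g,\varepsilon)$ be the largest value of $T_A(\varepsilon)$ over row-stochastic $n\times n$ inputs whose doubly stochastic scaling satisfies $D(A;B)\le D$ and $1-s_2(B)^2\ge g$.

\begin{theorem}\label{thm:joint}
Let $n\ge3$, $D\ge0$, $0<g<1$ and $0<\varepsilon\le n/3$. The following estimates hold with absolute constants.
\begin{enumerate}[(a)]
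\item If $g\le3/4$ and $\tau=\min\{1/g,\,n/\varepsilon\}$, then
\[
 1+T^*=\Theta\!\left(1+\min\{D\tau,\ n(D+\tau)\}
 +\frac1g\log\Bigl(1+\frac{ng\min\{D,1\}}\varepsilon\Bigr)\right).
\]
\item If $g>3/4$ and $\sigma=\sqrt{1-g}$, then
\[
 1+T^*=\Theta\!\left(1+\frac{\log(1+nR_*/\varepsilon)}{\log(1/\sigma)}\right),
 \qquad
 R_*=\min\Bigl\{e^{2D}-1,\ \frac{n}{(1-(n-1)\sigma)_+}\Bigr\},
\]
where $n/0=\infty$.
\end{enumerate}
\end{theorem}

For $n\ge3$ this covers every parameter choice allowed in \eqref{eq:he} except $g=1$, where one iteration suffices. We have not optimized the constants in Theorem~\ref{thm:joint}.

To compare with \eqref{eq:he}, suppose that $g\le3/4$, $D\ge1$ and $\varepsilon\le ng/2$. Part (a) then gives the order
\[
 \min\Bigl\{\frac Dg,\ nD+\frac ng\Bigr\}+\frac{\log(ng/\varepsilon)}g .
\]
So the term $D/g$ is necessary when $D\le n$ or $g\ge1/n$. Otherwise it exceeds the truth by a factor of order $\min\{D/n,1/(ng)\}$. For example, if $D=n^2$, $g=n^{-2}$ and $\varepsilon=n^{-3}$, then \eqref{eq:he} gives $O(n^4)$, while $T^*=\Theta(n^3)$.

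\subsection{Overview of the Techniques}

\head{A potential with no loss.}
An SK step applies a Markov operator to a positive vector and then takes reciprocals. The idea of following both $w$ and $1/w$ through a scale-invariant potential is due to He \cite{He26}, who used $\langle w^2\rangle\langle w^{-2}\rangle-1$. Our potential $\Psi$ has the same two symmetries. It is not a quadratic form, so the spectral gap does not act on it directly.

We apply the gap instead to all truncations $(t-w)_+$. The resulting inequalities say that the distribution of $Sw$ is dominated, in the third-order sense of \cite{Whi70}, by one explicit distribution $W_\lambda$ with $\lambda=\sigma^2$. This distribution is built from that of $w$ by multiplying its odds by $\lambda$, as in \cite{MO97}, and then moving its atoms. The transformations $W\mapsto W_\lambda$ form a group, so it suffices to differentiate $\Psi(W_\lambda)$ at $\lambda=1$. What remains is an inequality for three real numbers.

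\head{A reduction of the radius.}
When $g<1/n$, entropy estimates bring the error down to $ng$ in $O(nD+n/g)$ iterations. We show by a sweep over level sets that any iterate with this error has radius at most $3n$. Restarting Theorem~\ref{thm:global} from that iterate gives the second bound in the minimum.

\head{Three slow families.}
Two of our families have two blocks and an explicit scalar recurrence. Slow examples with block structure also appear in \cite{He26}. The third family has short forward edges and long backward edges. Its scaling vector moves at speed $O(g)$, and it accounts for the term $\min\{D,n\}/g$ when the gap is very small.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:global} proves Theorems~\ref{thm:contraction} and~\ref{thm:global}. Section~\ref{sec:upper} proves the upper bounds in Corollary~\ref{cor:sharp} and Theorem~\ref{thm:joint}, and Section~\ref{sec:lower} proves the lower bounds.

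\section{Preliminary}\label{sec:prelim}

Logarithms are natural, and functions of vectors act componentwise. We write $M(I,J)=\sum_{i\in I,j\in J}M_{ij}$, and $\one_J$ for the indicator vector of $J$. Put
\[
 \mu=p/Z,\qquad \nu=q/Z,\qquad S=\diag(p)^{-1}B,\qquad S^*=\diag(q)^{-1}B^\top .
\]
A vector indexed by rows is regarded as a random variable under $\mu$, and one indexed by columns as a random variable under $\nu$. Its mean is $\langle\cdot\rangle$, and we drop the subscript of $\Psi$.

Both $S$ and $S^*$ are row-stochastic and preserve means. The matrix $\diag(p)^{-1/2}B\diag(q)^{-1/2}$ has norm one, attained at the pair $\sqrt\mu,\sqrt\nu$. Therefore
\begin{equation}\label{eq:var}
 \Var(Sf)\le\sigma(B)^2\Var(f)\qquad\forall f\in\R^n,
\end{equation}
with equality for some nonconstant $f$. The same holds for $S^*$.

For $w\in\R^n_{>0}$, define
\[
 \mathcal A(w)=\diag(Sw)^{-1}B\diag(w).
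\]
This is an input with scaling $B$. The entries of $Sw$ lie between $\min w$ and $\max w$, so centering the logarithms gives
\begin{equation}\label{eq:radius}
 D(\mathcal A(w);B)\le\tfrac12\log(\max w/\min w).
\end{equation}
Conversely, let $A$ be an input with $D(A;B)\le D$, and let $(u,v)$ attain the radius. Since $r(A)=p$, we have $e^u=Se^v$. Hence $A=\mathcal A(w_0)$ with $w_0=e^v$ and $\max w_0/\min w_0\le e^{2D}$.

Set $w_{k+1}=1/(Sw_k)$ for even $k$, and $w_{k+1}=1/(S^*w_k)$ for odd $k$. By induction,
\begin{equation}\label{eq:iterates}
 A^{(k)}=\diag(w_{k+1})B\diag(w_k),\qquad c(A^{(k)})=q\,w_k/w_{k+2}
 \qquad(k\text{ even}).
\end{equation}
For odd $k$ the same formulas hold with rows and columns exchanged. We therefore give arguments for even $k$ only. Finally, define
\begin{equation}\label{eq:H}
 \delta_k=\frac{\Delta(A^{(k)})}Z,\qquad
 H_k=\frac1Z\sum_{B_{ij}>0}B_{ij}\log\frac{B_{ij}}{A^{(k)}_{ij}}
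 =-\langle\log w_k\rangle-\langle\log w_{k+1}\rangle .
\end{equation}
Since $H_k$ is a relative entropy, it is nonnegative. The next lemma is standard; compare \cite{AWR17,DGK18}.

\begin{lemma}\label{lem:basic}
If $\max w_0/\min w_0\le e^{2D}$, then the following hold for all $k\ge0$.
\begin{enumerate}[(i)]
\item $\delta_{k+1}\le\delta_k\le\|A^{(k)}-B\|_1/Z\le\sqrt{2H_k}$.
\item $H_k-H_{k+1}\ge\delta_k^2/2$.
\item $H_k\le D\delta_k$.
\item $\|\log w_{k+2}-\log w_k\|_\infty\le\|\log w_2-\log w_0\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A normalization moves the matrix by $\Delta(A^{(k)})$ in $\ell_1$ norm, so the marginal that was exact moves by at most that amount. The second inequality holds because one marginal of $A^{(k)}$ is exact. The third is Pinsker's inequality.

(ii) By \eqref{eq:iterates} and \eqref{eq:H}, $H_k-H_{k+1}=\sum_j\nu_j\log(q_j/c_j(A^{(k)}))$. Apply Pinsker's inequality again.

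(iii) Adding the reverse relative entropy to $H_k$ gives
\[
 ZH_k\le\sum_{B_{ij}>0}(A^{(k)}_{ij}-B_{ij})\log\frac{A^{(k)}_{ij}}{B_{ij}}
 =\sum_j\bigl(c_j(A^{(k)})-q_j\bigr)\log (w_k)_j .
\]
The coefficients on the right sum to zero. The ratio $\max w_k/\min w_k$ does not increase with $k$, so $\log w_k$ is within $D$ of a constant.

(iv) The maps $w\mapsto1/(Sw)$ and $w\mapsto1/(S^*w)$ do not increase the distance $\|\log w-\log w'\|_\infty$.
\end{proof}

\section{Global convergence of Sinkhorn--Knopp}\label{sec:global}

This section proves Theorems~\ref{thm:contraction} and~\ref{thm:global}. All random variables take finitely many values. Define
\[
 \psi(x)=\bigl(\max\{x,1/x\}-1\bigr)^2\qquad(x>0).
\]
If $W'$ is an independent copy of a positive random variable $W$, then \eqref{eq:Psi} becomes $\Psi(W)=\frac12\E\psi(W/W')$. Since $\psi(x)=\psi(1/x)$, we have $\Psi(1/W)=\Psi(W)$. Moreover,
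\begin{equation}\label{eq:Psi0}
 \Psi(W)=\frac12\E\frac{(W-W')^2}{\min\{W,W'\}^2}
 \le\frac{\Var W}{(\min W)^2}\le\frac14\Bigl(\frac{\max W}{\min W}-1\Bigr)^2 .
\end{equation}
The function $\psi$ is twice continuously differentiable, with
\begin{equation}\label{eq:psi2}
 \psi''(x)=6x^{-4}-4x^{-3}\quad(x\le1),\qquad \psi''(x)=2\quad(x\ge1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:contraction}}
The proof uses three lemmas. The first shows that $\Psi$ respects third-order dominance.

\begin{lemma}\label{lem:monotone}
Let $U,V$ be positive random variables with $\E U=\E V$ and $\E(t-U)_+^2\le\E(t-V)_+^2$ for all $t\in\R$. Then $\Psi(U)\le\Psi(V)$.
\end{lemma}

\begin{proof}
Taylor's formula at $1$ and \eqref{eq:psi2} give
\[
 \psi(x)=(x-1)^2+\int_0^1(t-x)_+^2\,(12t^{-5}-6t^{-4})\,dt\qquad(x>0).
\]
The weight is positive. Taking $t$ large in the hypothesis and using $\E U=\E V$ gives $\E U^2\le\E V^2$. Hence $\E\psi(U/y)\le\E\psi(V/y)$ for every $y>0$. With independent variables, the symmetry of $\psi$ now yields
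\[
 \E\psi(U/U')\le\E\psi(V/U')=\E\psi(U'/V)\le\E\psi(V'/V).\qedhere
\]
\end{proof}

We next construct the dominating distribution. For a positive random variable $W$, put
\[
 F(t)=\Pr[W\le t],\qquad G_1(t)=\E(t-W)_+,\qquad G_2(t)=\E(t-W)_+^2 .
\]
Away from the atoms, $G_1'=F$ and $G_2'=2G_1$. For $\lambda>0$, let
\[
 \theta_\lambda(t)=t-(1-\lambda)G_1(t).
\]
This function is continuous and piecewise linear, with slope $1-F+\lambda F>0$. It is therefore an increasing bijection of $\R$, and it fixes every $t\le\min W$. Define the distribution of $W_\lambda$ by
\begin{equation}\label{eq:Wlambda}
 \Pr[W_\lambda\le\theta_\lambda(t)]=F_\lambda(t)=\frac{\lambda F(t)}{1-F(t)+\lambda F(t)} .
\end{equation}
The atoms of $W_\lambda$ are the images under $\theta_\lambda$ of the atoms of $W$. In particular $W_\lambda$ is positive, and $W_1=W$ in distribution.

\begin{lemma}\label{lem:dominate}
For all $\lambda,\kappa>0$ and $t\in\R$,
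\begin{align}
 \E\bigl(\theta_\lambda(t)-W_\lambda\bigr)_+&=\lambda G_1(t),\label{eq:G1}\\
 \E\bigl(\theta_\lambda(t)-W_\lambda\bigr)_+^2&=\lambda G_2(t)-\lambda(1-\lambda)G_1(t)^2.\label{eq:G2}
\end{align}
Moreover, $\E W_\lambda=\E W$, and $(W_\lambda)_\kappa=W_{\lambda\kappa}$ in distribution.
\end{lemma}

\begin{proof}
By a change of variable, the left side of \eqref{eq:G1} is
\[
 \int_{-\infty}^tF_\lambda\,\theta_\lambda'=\int_{-\infty}^t\lambda F=\lambda G_1(t).
\]
Integrating once more, the left side of \eqref{eq:G2} is
\[
 2\int_{-\infty}^t\lambda G_1\,\theta_\lambda'
 =2\lambda\int_{-\infty}^tG_1\bigl(1-(1-\lambda)G_1'\bigr),
\]
which equals the right side.

For large $t$ we have $G_1(t)=t-\E W$ and $\theta_\lambda(t)=\lambda t+(1-\lambda)\E W$. Then \eqref{eq:G1} gives $\E W_\lambda=\E W$.

By \eqref{eq:G1}, the map that builds $(W_\lambda)_\kappa$ from $W_\lambda$ sends $\theta_\lambda(t)$ to
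\[
 \theta_\lambda(t)-(1-\kappa)\lambda G_1(t)=\theta_{\lambda\kappa}(t).
\]
By \eqref{eq:Wlambda}, the two transformations multiply the odds $F/(1-F)$ by $\lambda$ and then by $\kappa$. This proves the last claim.
\end{proof}

\begin{lemma}\label{lem:deform}
For every positive $W$ and $0<\lambda\le1$, we have $\Psi(W_\lambda)\le\lambda\Psi(W)$.
\end{lemma}

\begin{proof}
The atoms and weights of $W_\lambda$ are smooth in $\lambda$, so $\Psi(W_\lambda)$ is differentiable. It suffices to prove, for every $W$, that
\begin{equation}\label{eq:derivative}
 \frac d{d\lambda}\Psi(W_\lambda)\Big|_{\lambda=1}\ge\Psi(W).
\end{equation}
Indeed, applying \eqref{eq:derivative} to $W_\lambda$ and using $(W_\lambda)_\kappa=W_{\lambda\kappa}$ gives $\lambda\frac d{d\lambda}\Psi(W_\lambda)\ge\Psi(W_\lambda)$. So $\Psi(W_\lambda)/\lambda$ is nondecreasing, which proves the lemma.

Let $W$ take the values $t_1<\dots<t_N$ with probabilities $\pi_1,\dots,\pi_N$. At $\lambda=1$, the $j$-th atom of $W_\lambda$ has velocity
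\[
 G_1(t_j)=\sum_{i<j}\pi_i(t_j-t_i).
\]
Also $\partial_\lambda F_\lambda=F(1-F)$ at $\lambda=1$. Taking differences, the weight of the $i$-th atom has derivative $\pi_i(\sum_{j>i}\pi_j-\sum_{j<i}\pi_j)$. For every continuously differentiable $f$, it follows that
\begin{equation}\label{eq:generator}
 \frac d{d\lambda}\E f(W_\lambda)\Big|_{\lambda=1}
 =\sum_{i<j}\pi_i\pi_j\bigl[f(t_i)-f(t_j)+f'(t_j)(t_j-t_i)\bigr].
\end{equation}
For $0<x\le y$ and $z>0$, define
\[
 \beta_z(x,y)=\psi(x/z)-\psi(y/z)+\psi'(y/z)\,\frac{y-x}z .
\]
Let $W,W',W''$ be independent copies, and let $a\le b\le c$ be their ordered values. In $\Psi(W_\lambda)=\frac12\E\psi(W_\lambda/W'_\lambda)$, the two copies contribute equally to the derivative. Since $\beta_z(x,x)=0$, formula \eqref{eq:generator} and exchangeability give
\begin{align*}
 \frac d{d\lambda}\Psi(W_\lambda)\Big|_{\lambda=1}
 &=\frac12\E\,\beta_{W''}\bigl(\min\{W,W'\},\max\{W,W'\}\bigr)\\
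 &=\frac16\E\bigl[\beta_a(b,c)+\beta_b(a,c)+\beta_c(a,b)\bigr].
\end{align*}
In the same way,
\[
 \Psi(W)=\frac16\E\bigl[\psi(c/b)+\psi(b/a)+\psi(c/a)\bigr].
\]

We compare the two brackets pointwise. Both are scale invariant, so assume $b=1$, $a=1/(1+\alpha)$ and $c=1+\gamma$ with $\alpha,\gamma\ge0$. Then $\psi(c/b)=\gamma^2$ and $\psi(b/a)=\alpha^2$. Direct substitution gives
\begin{align*}
 \beta_a(b,c)&=\gamma^2(1+\alpha)^2,\\
 \beta_b(a,c)&=\alpha^2+\gamma^2+\frac{2\alpha\gamma}{1+\alpha},\\
 \beta_c(a,b)&=\psi(c/a)-\gamma^2-\frac{2\alpha\gamma(1+\gamma)}{1+\alpha}.
\end{align*}
The first bracket minus the second is therefore
\[
 \gamma^2\Bigl((1+\alpha)^2-1-\frac{2\alpha}{1+\alpha}\Bigr)
 =\alpha^2\gamma^2\Bigl(1+\frac2{1+\alpha}\Bigr)\ge0 .
\]
This proves \eqref{eq:derivative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Put $\lambda=\sigma(B)^2$. If $\lambda=0$, then $Sw$ is constant and there is nothing to prove. Otherwise let $W$ have the distribution of $w$ under $\nu$.

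Fix $t\in\R$ and put $f=(t-w)_+$. Then $\langle f\rangle=G_1(t)$ and $\Var f=G_2(t)-G_1(t)^2$. Since $t-w\le f$ and $S$ is row-stochastic,
\[
 \theta_\lambda(t)-Sw\le Sf-(1-\lambda)G_1(t).
\]
The right side has mean $\lambda G_1(t)$ and variance $\Var(Sf)$. By \eqref{eq:var} and \eqref{eq:G2},
\[
 \bigl\langle(\theta_\lambda(t)-Sw)_+^2\bigr\rangle
 \le\lambda\bigl(G_2(t)-G_1(t)^2\bigr)+\lambda^2G_1(t)^2
 =\E\bigl(\theta_\lambda(t)-W_\lambda\bigr)_+^2 .
\]
The map $\theta_\lambda$ is onto, and $\langle Sw\rangle=\E W=\E W_\lambda$. Lemmas~\ref{lem:monotone} and~\ref{lem:deform} now give
\[
 \Psi(Sw)\le\Psi(W_\lambda)\le\lambda\Psi(w).
\]

For optimality, note that $\Psi(\one+\xi f)=\xi^2\Var f+O(|\xi|^3)$ as $\xi\to0$. Take a nonconstant $f$ with equality in \eqref{eq:var}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
The next lemma converts the potential into relative entropy with no dependence on the dimension.

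\begin{lemma}\label{lem:entropy}
For every $k\ge0$, we have $\Psi(w_k)-\Psi(w_{k+1})\ge2H_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi2}, $\psi''(x)\ge2/x^2$ for all $x>0$. For $x\le1$, the difference is $2x^{-4}(3+x)(1-x)$. Hence $x\mapsto\psi(x/y)+2\log x$ is convex for every $y>0$.

Let $W$ and $U$ be distributed as $w_k$ and $Sw_k$. Jensen's inequality and \eqref{eq:H} give
\[
 \E\psi(W/y)-\E\psi(U/y)\ge2(\E\log U-\E\log W)=2H_k .
\]
Average this over $y$ distributed as $W$, then over $y$ distributed as $U$, and add the results. The mixed terms cancel by the symmetry of $\psi$. What remains is $2\Psi(W)-2\Psi(U)\ge4H_k$. Finally, $\Psi(U)=\Psi(1/U)=\Psi(w_{k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Apply Theorem~\ref{thm:contraction} alternately to $B$ and $B^\top$. Since reciprocals preserve $\Psi$, the bound \eqref{eq:Psi0} gives
\begin{equation}\label{eq:decay}
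 \Psi(w_k)\le\sigma^{2k}\Psi(w_0)\le\tfrac14R^2\sigma^{2k}.
\end{equation}
Lemma~\ref{lem:entropy} gives $2H_k\le\Psi(w_k)$. With Lemma~\ref{lem:basic}(i), this proves \eqref{eq:dist}.

For \eqref{eq:marg}, we sum over a window and use monotonicity of the error, as in \cite{GN25}. Let $0\le l\le k$. By Lemmas~\ref{lem:entropy} and~\ref{lem:basic},
\[
 \Psi(w_{k-l})\ge\sum_{i=k-l}^k2H_i\ge\sum_{k-l\le i\le j\le k}\delta_j^2
 \ge\frac{(l+1)(l+2)}2\,\delta_k^2 .
\]
Choose $l=\min\{k,\lfloor1/g\rfloor-1\}$. Since $l\le(1-g)/g$,
\[
 \sigma^{-2l}=\Bigl(1+\frac g{1-g}\Bigr)^l\le e .
\]
Also $l+2\ge\min\{k+1,1/g\}$ and $l+1\ge(l+2)/2$. Combining these bounds with \eqref{eq:decay} yields
\[
 \delta_k^2\le e\,\max\Bigl\{g,\frac1{k+1}\Bigr\}^2R^2\sigma^{2k}.
\]
Since $\sqrt e<2$, the theorem follows.
\end{proof}

\section{Upper bounds on the number of iterations}\label{sec:upper}

\subsection{The upper bound in Corollary~\ref{cor:sharp}}
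Take $k=\lceil\log(2gR/\delta)/\log(1/\sigma)\rceil$. We have $2gR/\delta\ge8$ and $\log(1/\sigma)\le g/(2(1-g))$. Hence $k\ge(1-g)/g$, that is, $1/(k+1)\le g$. Now \eqref{eq:marg} gives $\delta_k\le2gR\sigma^k\le\delta$. \qed

\subsection{Reducing the radius}
From here on in this section, $B$ is an $n\times n$ doubly stochastic matrix.

The first lemma combines two known arguments: the halving argument of \cite{DGK18}, and the observation of \cite{LSW00} that a nearly doubly stochastic matrix dominates a multiple of a doubly stochastic one.

\begin{lemma}\label{lem:sublinear}
If $D(A;B)\le D$, then $T_A(\varepsilon)\le8nD/\varepsilon$ for all $\varepsilon>0$. If $\varepsilon\le1$, then also $T_A(\varepsilon)\le8nD+8n^2/\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that $H_k\le K\delta_k$ for all $k\ge k_0$. For $a>0$, consider the indices $k\ge k_0$ with $a<\delta_k\le2a$. At the first of them, $H_k\le2Ka$. By Lemma~\ref{lem:basic}(ii), each of them lowers $H_k$ by at least $a^2/2$. So there are at most $4K/a$ such indices. Summing over $a=2^j\varepsilon/n$ with $j\ge0$ gives
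\begin{equation}\label{eq:halving}
 T_A(\varepsilon)\le k_0+8nK/\varepsilon .
\end{equation}
By Lemma~\ref{lem:basic}(iii), we may take $K=D$ and $k_0=0$. This is the first claim.

Now let $k\ge T_A(1)$ and $M=A^{(k)}$, and assume by symmetry that $M$ is row-stochastic. Put $\kappa=1-\Delta(M)/2\ge1/2$. For all $I,J\subseteq[n]$,
\[
 M(I,J)\ge M([n],J)-(n-|I|)\ge|I|+|J|-n-\Delta(M)/2 .
\]
Since $|I|+|J|-n$ is an integer, $M(I,J)\ge\kappa(|I|+|J|-n)$. Form a network with capacity $\kappa$ from the source to each row, $M_{ij}$ from row $i$ to column $j$, and $\kappa$ from each column to the sink. The last inequality says that every cut has capacity at least $\kappa n$. By the max-flow min-cut theorem, there is a doubly stochastic $Q$ with $M\ge\kappa Q$ entrywise.

On the support of $B$, the quantity $\log(B_{ij}/M_{ij})$ is a row term plus a column term. Its sum against $Q$ therefore equals its sum against $B$. Thus
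\[
 nH_k=\sum_{Q_{ij}>0}Q_{ij}\log\frac{B_{ij}}{M_{ij}}
 \le\sum_{Q_{ij}>0}Q_{ij}\log\frac{B_{ij}}{Q_{ij}}-n\log\kappa
 \le-n\log\kappa\le n\Delta(M).
\]
So $H_k\le n\delta_k$. Apply \eqref{eq:halving} with $K=n$ and $k_0=T_A(1)\le8nD$.
\end{proof}

The next inequality is used for both the upper and the lower bound.

\begin{lemma}\label{lem:cut}
Let $M_{ij}=B_{ij}e^{v_j-u_i}$ be row-stochastic. For all $I,J\subseteq[n]$,
\begin{equation}\label{eq:cut}
 \sum_{i\notin I,\,j\in J}B_{ij}\bigl(e^{v_j-u_i}-1\bigr)
 +\sum_{i\in I,\,j\notin J}B_{ij}\bigl(1-e^{v_j-u_i}\bigr)\le\frac{\Delta(M)}2 .
\end{equation}
\end{lemma}

\begin{proof}
Every row-stochastic $N$ satisfies $N([n],J)=N(I^c,J)-N(I,J^c)+|I|$. Subtract this identity for $B$ from the identity for $M$. The left side of \eqref{eq:cut} then equals $M([n],J)-|J|$. This is at most $\Delta(M)/2$, because the column errors of $M$ sum to zero.
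\end{proof}

\begin{lemma}\label{lem:radius}
Suppose that $1-s_2(B)^2\ge g>0$. If $M$ is a row-stochastic positive diagonal scaling of $B$ with $\Delta(M)\le\min\{1,ng\}$, then $D(M;B)\le3n$.
\end{lemma}

\begin{proof}
Write $M_{ij}=B_{ij}e^{v_j-u_i}$, and list the $2n$ numbers $u_i,v_j$ in nonincreasing order. Fix $1\le h<2n$ and put $\bar h=\min\{h,2n-h\}$. Let $I,J$ be the rows and columns in the first $h$ positions. Let $\ell_h$ be the difference between the $h$-th number and the next one. Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:gapcut}
 B(I^c,J)(e^{\ell_h}-1)+B(I,J^c)(1-e^{-\ell_h})\le\Delta(M)/2 .
\end{equation}
Also, $B(I^c,J)-B(I,J^c)=|J|-|I|$.

If $|I|>|J|$, then $B(I,J^c)\ge1$. Since $\Delta(M)\le1$, inequality \eqref{eq:gapcut} gives $e^{\ell_h}\le2$.

If $|I|\le|J|$, then $B(I^c,J)\ge B(I,J^c)$. The Laplacian of the bipartite graph with weights $B_{ij}$ has eigenvalues $1\pm s_i(B)$. On the complement of the constant vector, they are at least $1-s_2(B)\ge g/2$. Testing with the indicator of the first $h$ positions gives
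\[
 2B(I^c,J)\ge B(I^c,J)+B(I,J^c)\ge\frac g2\cdot\frac{h(2n-h)}{2n}\ge\frac{g\bar h}4 .
\]
Since $\Delta(M)\le ng$, inequality \eqref{eq:gapcut} gives $e^{\ell_h}\le1+4n/\bar h$.

In both cases $e^{\ell_h}\le5n/\bar h$. Using $n!\ge(n/e)^n$, the range of the $2n$ numbers is
\[
 \sum_{h=1}^{2n-1}\ell_h\le2\sum_{h=1}^n\log\frac{5n}h\le2n\log(5e)<6n .
\]
Adding a common constant to $u$ and $v$ completes the proof.
\end{proof}

\subsection{The upper bounds in Theorem~\ref{thm:joint}}
Throughout the proof of Theorem~\ref{thm:joint}, write
\[
 \delta=\frac\varepsilon n,\qquad d=\min\{D,1\},\qquad R=e^{2D}-1,\qquad
 \Lambda=\frac1g\log\Bigl(1+\frac{gd}\delta\Bigr).
\]
We assume $D>0$, since otherwise $A=B$. Because $\log(1+x)\ge\min\{x,1\}\log2$ for $x\ge0$,
\begin{equation}\label{eq:Lambda}
 \Lambda\ge\min\{1/g,\,d/\delta\}\log2\ge d\tau\log2 .
\end{equation}

\begin{proof}[Upper bound in (a)]
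We first show that
\begin{equation}\label{eq:first}
 T_A(\varepsilon)=O(D\tau+\Lambda).
\end{equation}
Suppose that $gd\le\delta$. Lemma~\ref{lem:sublinear} gives $T_A(\varepsilon)\le8D/\delta$. If $D\ge1$, then $\tau=1/\delta$ and this bound is $8D\tau$. If $D<1$, it is $O(\Lambda)$ by \eqref{eq:Lambda}.

Suppose that $gd>\delta$. Then $\tau=1/g$ and $\Lambda\ge(\log2)/g$. Put
\[
 k=\Bigl\lceil\frac2g\Bigl(2D+\log\frac{4gd}\delta\Bigr)\Bigr\rceil=O(D\tau+\Lambda).
\]
We have $k\ge1/g$ and $R\le2de^{2D}$. So \eqref{eq:marg} gives $\delta_k\le4gd\,e^{2D}e^{-gk/2}\le\delta$. This proves \eqref{eq:first}.

It remains to show that $T_A(\varepsilon)=O(n(D+\tau)+\Lambda)$. By \eqref{eq:first}, we may assume $D>n$ and $\tau>n$. Then
\[
 \varepsilon_1=n/\tau=\max\{ng,\varepsilon\}<1,
\]
and Lemma~\ref{lem:sublinear} gives $T_A(\varepsilon_1)\le8n(D+\tau)$. If $\varepsilon_1=\varepsilon$, we are done. Otherwise $\varepsilon_1=ng$. Let $k_1$ be the first even index with $k_1\ge T_A(\varepsilon_1)$. By Lemma~\ref{lem:radius}, $D(A^{(k_1)};B)\le3n$. Applying \eqref{eq:first} to the input $A^{(k_1)}$ shows that $O(n\tau+\Lambda)$ further iterations suffice.
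\end{proof}

\begin{proof}[Upper bound in (b)]
It suffices to prove $\delta_k\le R_*\sigma^k$ for all $k\ge1$. By \eqref{eq:dist}, $\delta_k\le R\sigma^k$. So assume that $\eta=(1-(n-1)\sigma)/n$ is positive.

Let $e_i$ denote the standard basis vectors. Then
\[
 \Bigl|B_{ij}-\frac1n\Bigr|=\bigl|(e_i-\one/n)^\top B\,(e_j-\one/n)\bigr|\le\sigma\Bigl(1-\frac1n\Bigr).
\]
Thus $\eta\le B_{ij}\le\eta+2\sigma$, and $\max w_1/\min w_1\le1+2\sigma/\eta$. Apply \eqref{eq:radius} and \eqref{eq:dist} to the transpose of $A^{(1)}$. This gives $\delta_k\le\frac12(2\sigma/\eta)\sigma^{k-1}=\sigma^k/\eta$ for $k\ge1$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In each construction we choose $B$ and $w_0$, and take $A=\mathcal A(w_0)$. By \eqref{eq:radius}, we have $D(A;B)\le D$ whenever $\max w_0/\min w_0\le1+R$, where $R=e^{2D}-1>0$.

\subsection{Two-block families}
Let $w=\one+x\one_J$ with $x>0$, and put $\phi=S\one_J$. Since $1\le Sw\le1+x$, the column sums of $\mathcal A(w)$ are at least their targets on $J$ and at most their targets elsewhere. Consequently,
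\begin{equation}\label{eq:twolevel}
 \frac{\Delta(\mathcal A(w))}Z
 =2\Bigl\langle\frac{(1+x)\phi}{1+x\phi}-\phi\Bigr\rangle
 =2\Bigl\langle\frac{x\phi(1-\phi)}{1+x\phi}\Bigr\rangle .
\end{equation}
In the next two lemmas, $p=q$ and $B$ is symmetric. So $A^{(k)}$ is $\mathcal A(w_k)$ or its transpose.

\begin{lemma}\label{lem:lazy}
For $n\ge3$ and $0<s<1$, there is a row-stochastic $n\times n$ input with $s_2(B)=s$, $D(A;B)\le D$ and
\[
 \delta_k\ge\tfrac13\min\{D,1\}\,(1-s^2)\,s^k\qquad\forall k\ge0 .
\]
\end{lemma}

\begin{proof}
Let $B=sI+(1-s)\one\one^\top/n$ and $w_0=\one+R\one_J$, where $|J|=\lfloor n/2\rfloor$. If $w=\one+x\one_K$ and $b=|K|/n$, then $1/(Bw)$ is proportional to $\one+x'\one_{K^c}$, with
\[
 x'=\frac{sx}{1+(1-s)bx},\qquad\text{so that}\qquad\frac{x'}{1+x'}\ge\frac{sx}{1+x}.
\]
Hence $w_k$ is proportional to $\one+x_k\one_K$, where $K\in\{J,J^c\}$ and $x_k/(1+x_k)\ge s^k(1-e^{-2D})$.

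For $\phi=B\one_K$, we have $\langle\phi(1-\phi)\rangle=b(1-b)(1-s^2)\ge\frac29(1-s^2)$. Since $\phi\le1$, formula \eqref{eq:twolevel} gives
\[
 \delta_k\ge\tfrac49(1-s^2)\,s^k\,(1-e^{-2D}).
\]
Finally, $1-e^{-2D}\ge\frac34\min\{D,1\}$.
\end{proof}

\begin{lemma}\label{lem:reflect}
Let $p=q$, let $J$ have mass $b=\nu(J)\in(0,1/2)$, and let $0<s\le b/(1-b)$. Put $\eta=b-s(1-b)\ge0$. There is an input with $\sigma(B)=s$, $D(A;B)\le D$ and
\[
 \delta_k\ge2(1-2b)\frac{y_k}{1+y_k},\qquad
 y_k=\frac{s^{k+1}}{R^{-1}+\eta\sum_{i=0}^{k-1}s^i}\qquad\forall k\ge0 .
\]
In particular, if $\delta_k\le\delta\le1-2b$, then $y_k\le\delta/(1-2b)$.
\end{lemma}

\begin{proof}
Let $f=(\one_J-b)/\sqrt{b(1-b)}$ and $B_{ij}=Z\nu_i\nu_j(1-sf_if_j)$. The condition on $s$ makes $B$ nonnegative. Since $f$ has mean zero and variance one, $B$ has the required marginals and $\sigma(B)=s$.

A direct calculation gives $\phi=S\one_J=\eta+s\one_{J^c}$. Start from $w_0=\one+R\one_J$. Then $w_k$ is proportional to $\one+x_k\one_J$, where
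\[
 x_0=R,\qquad x_{k+1}=\frac{sx_k}{1+\eta x_k}.
\]
Equivalently, $s^{k+1}/x_{k+1}=s^k/x_k+\eta s^k$. Hence $sx_k=y_k$.

Keep only the rows outside $J$ in \eqref{eq:twolevel}. On these rows, $s\le\phi=b(1+s)\le b/(1-b)$. Therefore
\[
 \delta_k\ge2(1-b)\Bigl(1-\frac b{1-b}\Bigr)\frac{sx_k}{1+sx_k}=2(1-2b)\frac{y_k}{1+y_k}.
\]
If $\delta_k\le\delta\le1-2b$, this forces $y_k\le1$, and then $(1-2b)y_k\le\delta$.
\end{proof}

\begin{proof}[Lower bound in Corollary~\ref{cor:sharp}]
Use Lemma~\ref{lem:reflect} with $s=\sigma$ and $b=\sigma/(1+\sigma)$. We may take $p=q=(b,1-b)$. If $\sigma$ is rational, we may instead take $p=q=\one$ in a suitable dimension. Here $\eta=0$ and
\[
 1-2b=\frac g{(1+\sigma)^2}\ge\frac g4\ge\delta .
\]
At $k=T_A(\delta Z)$, the lemma gives $R\sigma^{k+1}\le4\delta/g$. Take logarithms.
\end{proof}

\subsection{A family with slow drift}

\begin{lemma}\label{lem:drift}
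Let $20\le\ell\le n$ and $0<\rho\le1/n$. There is a row-stochastic $n\times n$ input with $D(A;B)\le\ell$, $1-s_2(B)^2\ge\rho/2$ and
\[
 T_A(\rho n/6)\ge\frac{\ell}{400\rho}.
\]
\end{lemma}

\begin{proof}
For $0\le i\le n$, put $b_i=\rho\,i(n-i)/n\le1/4$. Define
\[
 B_{ij}=\begin{cases}
 \rho/n,&j<i,\\
 1-b_i-\rho(i-1)/n,&j=i,\\
 b_i,&j=i+1,\\
 0,&j>i+1.
 \end{cases}
\]
The rows sum to one. Since $b_j-b_{j-1}=\rho(n-2j+1)/n$, so do the columns. Also $B_{ii}\ge1/2$. For $f\perp\one$,
\[
 \|f\|_2^2-\|Bf\|_2^2=\sum_i\sum_{j<l}B_{ij}B_{il}(f_j-f_l)^2
 \ge\frac\rho{2n}\sum_{j<i}(f_j-f_i)^2=\frac\rho2\|f\|_2^2 .
\]
This proves the bound on the gap. Put $\gamma=\ell/n\le1$ and $(w_0)_j=e^{\gamma j}$. The bound on the radius follows from \eqref{eq:radius}.

\smallskip
\noindent\emph{The scaling vector moves slowly.}
Let $N_{ij}=B_{ij}e^{\gamma(j-i)}$, with row sums $r_i$ and column sums $c_j$. Then $A_{ij}=N_{ij}/r_i$, and
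\[
 r_i=1+b_i(e^\gamma-1)-\xi_i,\qquad c_j=1+b_{j-1}(e^\gamma-1)-\xi'_j,
 \qquad \xi_i,\xi_j'\in[0,\rho].
\]
Recall that $\rho\le1/20$, $e^\gamma-1\le2$ and $|b_j-b_{j-1}|\le\rho$. It follows that
\[
 \tfrac34\le r_i\le\tfrac32,\qquad|c_j-r_j|\le3\rho,\qquad|r_{j-1}-r_j|\le3\rho .
\]
Now write
\[
 c_j(A)-1=\frac{c_j-r_j}{r_j}+N_{j-1,j}\Bigl(\frac1{r_{j-1}}-\frac1{r_j}\Bigr)
 +\sum_{i>j}N_{ij}\Bigl(\frac1{r_i}-\frac1{r_j}\Bigr),
\]
omitting the middle term when $j=1$. We have $N_{j-1,j}\le e/4<3/4$ and $\sum_{i>j}N_{ij}\le\rho$. So the three terms are at most $4\rho$, $4\rho$ and $2\rho$ in absolute value. Hence $|c_j(A)-1|\le10\rho\le1/2$. By \eqref{eq:iterates},
\[
 \|\log w_2-\log w_0\|_\infty\le20\rho .
\]

Let $t=\lfloor\ell/(400\rho)\rfloor$, $v=\log w_{2t}$ and $u=-\log w_{2t+1}$. Then $A^{(2t)}_{ij}=B_{ij}e^{v_j-u_i}$. Since $-\log(w_1)_i=\gamma i+\log r_i$, Lemma~\ref{lem:basic}(iv) gives
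\begin{equation}\label{eq:close}
 |v_j-\gamma j|\le20\rho t\le\frac\ell{20},\qquad
 |u_i-\gamma i|\le\frac\ell{20}+1\le\frac\ell{10}.
\end{equation}

\smallskip
\noindent\emph{The error is still large.}
Apply Lemma~\ref{lem:cut} with $I=\{i:u_i>\ell/2\}$ and $J=\{j:v_j>\ell/2\}$. Every term of \eqref{eq:cut} is nonnegative. If $i\ge2n/3$ and $j\le n/3$, then \eqref{eq:close} gives $u_i\ge17\ell/30$ and $v_j\le13\ell/30$. For these pairs, $i\in I$, $j\notin J$, $B_{ij}=\rho/n$, and
\[
 1-e^{v_j-u_i}\ge1-e^{-8/3}>0.9 .
\]
Since $n\ge20$, there are at least $(n/3)(3n/10)=n^2/10$ such pairs. Therefore
\[
 \Delta(A^{(2t)})\ge0.18\rho n>\rho n/6 .
\]
The error is nonincreasing, so $T_A(\rho n/6)\ge2t+1\ge\ell/(400\rho)$.
\end{proof}

\subsection{The lower bounds in Theorem~\ref{thm:joint}}
We keep the notation $\delta,d,R,\Lambda$ of Section~\ref{sec:upper}. Note that $\delta\le1/3$.

\begin{proof}[Lower bound in (a)]
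We have
\[
 \min\{D\tau,\,n(D+\tau)\}\le D\min\{n,\tau\}+\min\{D,n\}\,\tau .
\]
Indeed, if $\tau\le n$ or $D\le n$, one summand is $D\tau$. Otherwise the sum is $n(D+\tau)$. It therefore suffices to show that $\Lambda$ and the two summands are each $O(1+T^*)$.

\smallskip
\noindent\emph{The term $\Lambda$.}
Put $z=d/\delta$, so that $\Lambda\le z$. We may assume $z>12$. Let $g'=\max\{g,9/z\}\le3/4$, and apply Lemma~\ref{lem:lazy} with $s=\sqrt{1-g'}$. In this range $s\ge e^{-g'}$, so
\[
 T^*\ge\frac1{g'}\log\frac{g'z}3 .
\]
If $g'=9/z$, this is at least $z/9\ge\Lambda/9$. If $g'=g$, it is at least $\Lambda/3$, because $(x/3)^3\ge1+x$ for $x\ge9$.

\smallskip
\noindent\emph{The term $D\min\{n,\tau\}$.}
If $D<1$, this term is at most $d\tau=O(\Lambda)$ by \eqref{eq:Lambda}. So let $D\ge1$. Let $h$ be the least integer such that
\[
 h\equiv n\pmod2,\qquad h\ge\min\{n/\tau,\,n/3\}.
\]
Then $1\le h\le n-2$, $h\ge\varepsilon$, and $h<\min\{n/\tau,n/3\}+2$. In particular, $n-h\ge\max\{2,2n/3-2\}\ge n/3$.

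Apply Lemma~\ref{lem:reflect} with $p=q=\one$, $|J|=(n-h)/2$ and $s=(n-h)/(n+h)$. Here $\eta=0$ and $1-2b=h/n\ge\delta$. The gap is $4nh/(n+h)^2$. It is at least $h/n$, and it is at least $3/4$ when $h\ge n/3$. So it is at least $\min\{1/\tau,3/4\}\ge g$, and the input is admissible.

At $k=T_A(\varepsilon)$, the lemma gives $Rs^{k+1}\le1$. Moreover $\log R\ge D$, and
\[
 \log\frac1s\le\frac{2h}{n-h}\le\frac{6h}n\le\frac6\tau+\frac{12}n\le\frac{18}{\min\{n,\tau\}} .
\]
Hence $1+T^*\ge D\min\{n,\tau\}/18$.

\smallskip
\noindent\emph{The term $\min\{D,n\}\,\tau$.}
Put $\ell=\min\{D,n\}$. If $\ell<20$, then $\ell\tau\le20d\tau=O(\Lambda)$. If $\tau<6n$, then $\ell\tau\le6D\min\{n,\tau\}$. Both cases have been covered.

Otherwise apply Lemma~\ref{lem:drift} with $\rho=6/\tau\le1/n$. The gap is at least $3/\tau\ge g$, and $\rho n/6=n/\tau\ge\varepsilon$. Thus $T^*\ge\ell\tau/2400$.
\end{proof}

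\begin{proof}[Lower bound in (b)]
Here $\sigma<1/2$. We apply Lemma~\ref{lem:reflect} with $p=q=\one$ and the following parameters.
\begin{itemize}
\item If $(n-1)\sigma<1$, take $|J|=1$ and $s=\sigma$. Then $\eta=(1-(n-1)\sigma)/n$, so $R_*=\min\{R,1/\eta\}$.
\item If $(n-1)\sigma\ge1$, take $|J|=\lfloor n\sigma/(1+\sigma)\rfloor\ge1$ and $s=b/(1-b)$. Then $\eta=0$ and $R_*=R$. Also $\sigma\ge s\ge b\ge\sigma/(2+2\sigma)\ge\sigma^3$.
\end{itemize}
In both cases $b\le1/3$ and $\sigma^3\le s\le\sigma$. Since $\sum_is^i\le2$, we have $y_k\ge s^{k+1}R_*/3$. Also $\delta\le1/3\le1-2b$. At $k=T_A(\varepsilon)$, the lemma therefore gives $y_k\le3\delta$. Consequently,
\[
 1+\frac{R_*}\delta\le1+9\sigma^{-3(k+1)}\le\sigma^{-7(k+1)},
\]
where the last step uses $\sigma^{-4}>16$. Taking logarithms gives
\[
 1+T^*\ge\frac{\log(1+nR_*/\varepsilon)}{7\log(1/\sigma)} .
\]
This completes the proof of Theorem~\ref{thm:joint}.
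\end{proof}

\section*{AI methodology}
This paper was written by an AI system. The proofs were derived and checked without computer calculation, and they have not been reviewed by a human.

\begin{thebibliography}{GQYU26}

\bibitem[AWR17]{AWR17}
J.~Altschuler, J.~Niles-Weed, and P.~Rigollet.
Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration.
In \emph{Advances in Neural Information Processing Systems} 30, 2017.

\bibitem[Bir57]{Bir57}
G.~Birkhoff. Extensions of Jentzsch's theorem.
\emph{Trans. Amer. Math. Soc.}, 85:219--227, 1957.

\bibitem[Cut13]{Cut13}
M.~Cuturi. Sinkhorn distances: Lightspeed computation of optimal transport.
In \emph{Advances in Neural Information Processing Systems} 26, 2013.

\bibitem[DGK18]{DGK18}
P.~Dvurechensky, A.~Gasnikov, and A.~Kroshnin.
Computational optimal transport: Complexity by accelerated gradient descent is better than by Sinkhorn's algorithm.
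In \emph{International Conference on Machine Learning}, 2018.

\bibitem[DS40]{DS40}
W.~E. Deming and F.~F. Stephan.
On a least squares adjustment of a sampled frequency table when the expected marginal totals are known.
\emph{Ann. Math. Statist.}, 11:427--444, 1940.

\bibitem[FL89]{FL89}
J.~Franklin and J.~Lorenz. On the scaling of multidimensional matrices.
\emph{Linear Algebra Appl.}, 114/115:717--735, 1989.

\bibitem[GN25]{GN25}
P.~Ghosal and M.~Nutz. On the convergence rate of Sinkhorn's algorithm.
\emph{Math. Oper. Res.}, 2025. arXiv:2212.06000.

\bibitem[GQYU26]{GQYU26}
W.~Gao, Z.~Qu, Y.~Ye, and M.~Udell.
Tight nonasymptotic local convergence of Sinkhorn--Knopp.
Preprint, Optimization Online, August 2026.

\bibitem[He25]{He25}
K.~He. Phase transition of the Sinkhorn--Knopp algorithm. arXiv:2507.09711, 2025.

\bibitem[He26a]{He26a}
K.~He. Dimension-free Sinkhorn for optimal transport: Bypassing extremal costs. arXiv:2604.03787, 2026.

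\bibitem[He26b]{He26}
K.~He. Global Sinkhorn convergence and spectral stability of matrix scaling. arXiv:2611.08963, 2026.

\bibitem[Ide16]{Ide16}
M.~Idel. A review of matrix scaling and Sinkhorn's normal form for matrices and positive maps. arXiv:1609.06349, 2016.

\bibitem[Kni08]{Kni08}
P.~A. Knight. The Sinkhorn--Knopp algorithm: Convergence and applications.
\emph{SIAM J. Matrix Anal. Appl.}, 30:261--275, 2008.

\bibitem[LSW00]{LSW00}
N.~Linial, A.~Samorodnitsky, and A.~Wigderson.
A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents.
\emph{Combinatorica}, 20:545--568, 2000.

\bibitem[MO97]{MO97}
A.~W. Marshall and I.~Olkin.
A new method for adding a parameter to a family of distributions with application to the exponential and Weibull families.
\emph{Biometrika}, 84:641--652, 1997.

\bibitem[QGGU25]{QGGU25}
Z.~Qu, A.~Galichon, W.~Gao, and J.~Ugander.
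On Sinkhorn's algorithm and choice modeling.
\emph{Oper. Res.}, 2025. arXiv:2310.00260.

\bibitem[SK67]{SK67}
R.~Sinkhorn and P.~Knopp. Concerning nonnegative matrices and doubly stochastic matrices.
\emph{Pacific J. Math.}, 21:343--348, 1967.

\bibitem[Sou91]{Sou91}
G.~W. Soules. The rate of convergence of Sinkhorn balancing.
\emph{Linear Algebra Appl.}, 150:3--40, 1991.

\bibitem[Wan26]{Wan26}
G.~Wang. Sharp $O(1/k)$ convergence rate for the Sinkhorn algorithm via a local analysis. arXiv:2606.28973, 2026.

\bibitem[Whi70]{Whi70}
G.~A. Whitmore. Third-degree stochastic dominance.
\emph{Amer. Econ. Rev.}, 60:457--459, 1970.

\end{thebibliography}

\end{document}
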